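\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\gS}{{\mathfrak S}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sh}{{\mathsf h}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
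\newcommand{\bka}{{\boldsymbol\kappa}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\bze}{{\boldsymbol\zeta}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mirabolic subgroup and generalized characters]
{Mirabolic subgroup and generalized characters of $\GL_n(\Fq)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stabilizer of a nonzero vector is a multiplicity free subgroup of
$\GL_n(\Fq)$. We determine all the spherical functions of the resulting
Gelfand pair, for every $n$ and $q$. Each of them is a product of symmetric
functions in two alphabets, and the factors are explicit sums over pairs of
tableaux. We also show that these spherical functions arise by
orthogonalizing the trace functions of mirabolic character sheaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $K$ be a subgroup of a finite group $G$ such that every irreducible
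representation $\pi$ of $G$ is multiplicity free on $K$. For a constituent
$\tau$ of $\pi|_K$, with the projection $\pr_\tau$, the function
$g\mapsto\tr(\pi(g)\pr_\tau)$ is called a {\em generalized character}. Up to
scalars these are the zonal spherical functions of the Gelfand pair
$(G\times K,\operatorname{diag}K)$, and they form the character table of the
commutative algebra of $K$-conjugation invariant functions on $G$. For the
symmetric groups $\gS_{n-1}\subset\gS_n$ they were computed by
Strahov~\cite{St}, and wreath products are treated in~\cite{To}.

For the groups $G_n=\GL_n(\Fq)$ the multiplicity free chain is
$$\ldots\subset G_{n-1}\subset P_n\subset G_n\subset P_{n+1}\subset\ldots,$$
where the {\em mirabolic} subgroup $P_n$ is the stabilizer of a nonzero vector
of $V=\Fq^n$. The characters of $G_n$ were found by Green~\cite{G}, and the
branching rules are in Zelevinsky's book~\cite{Z}. As far as we know, no
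formula for the generalized characters was available, even for the unipotent
representations. In this paper we compute all of them, for both kinds of
inclusions.

Green's theorem says that the characteristic map takes an irreducible
character to a product of Schur functions $s_\la[X]$, one for each cuspidal
representation. Theorem~\ref{main} says that a generalized character of
$P_n\subset G_n$ goes to a similar product of functions $S_{\la\mu}[X,Y]$ of
two alphabets, where $\la/\mu$ is a vertical strip. After a linear change of
alphabets, $S_{\la\mu}$ is a sum over pairs of semistandard tableaux of shapes
$\la$ and $\mu$, with positive weights given by a product formula,
see~\ref{tableaux}. The value at any element is then read off as in Green's
theory, with Shoji's polynomials~\cite{Sh} in place of the Kostka--Foulkes
polynomials, see~\ref{table}. The inclusion $G_n\subset P_{n+1}$ is settled in
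Theorem~\ref{affine}.

The irreducible characters of $G_n$ are the trace functions of character
sheaves. The generalized characters are {\em not} the trace functions of
mirabolic character sheaves, already for $n=1$ once the zero vector is
included. Theorem~\ref{sheaves} gives the exact relation: the transition matrix
is triangular and nonnegative, and after normalization it is
$1+O(q^{-1/2})$. As a consequence, at a cyclic pair a generalized character is
bounded by a constant, depending only on $n$, times its root mean square
(Corollary~\ref{bound}). This improves by a factor $q^{n/2}$ on what the
orthogonality relations give.

The proof has two parts. We regard the generalized characters as invariant
functions on $G_n\times V$. Finkelberg, Ginzburg and Travkin~\cite[5.4]{FGT}
observed that such functions form a free bimodule of rank one over Green's
algebra; this is our characteristic map. In section~\ref{Hecke} we express the
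basis of this bimodule through the generalized characters. The coefficients
are traces of products of two projections in Hecke algebras. In
section~\ref{Mackey} we compute these traces. The point is that a certain space
of intertwining operators is an exterior algebra, so that the transition matrix
between its two natural bases consists of Cauchy determinants.

We end with a few words on related work. Products of the same shape as our
weights, with two parameters, were introduced by Frieden and
Schreier-Aigner~\cite{FS} as the local probabilities of a randomized dual RSK
correspondence; here they arise as squares of matrix coefficients. Our use of
the resolvent in~\ref{cauchy} is modelled on Biane's description~\cite{B} of
Kerov's transition measure through the Jucys--Murphy elements. A formula of
Green's type for a different Gelfand pair,
$\operatorname{Sp}_{2n}\subset\GL_{2n}$, is given in~\cite{BKS,He}. The
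character table of the mirabolic Hecke algebra, computed in~\cite{W}, concerns
the commutant of $P_n$ in the functions on the flag variety, and is different
from the table considered here.

\section{Generalized characters}
\label{gen}

\subsection{Notations}
\label{notations}
Let $e_1,\ldots,e_n$ be the standard basis of $V$, and
$V_k=\langle e_1,\ldots,e_k\rangle$. We view a representation $\sigma$ of $G_j$
as a functor $F\mapsto\sigma(F)$ on the groupoid of $j$-dimensional spaces.
Then the parabolic induction is
$$\sigma\times\sigma'=\bigoplus_{F\subset V,\ \dim F=j}
\sigma(F)\otimes\sigma'(V/F).$$
Let $\Theta$ be the set of irreducible cuspidal representations of all the
groups $G_d$, $d\geq1$. If $\theta$ is a representation of $G_d$, we put
$d(\theta)=d$ and $q_\theta=q^d$. Bold letters denote finitely supported
functions from $\Theta$ to partitions, and
$\|\bla\|=\sum_\theta d(\theta)|\bla(\theta)|$.

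We use the following facts, see~\cite{G}, \cite[Chapter~IV]{Mac}
and~\cite{Z}. The irreducible representations $\pi_\bla$ of $G_n$ are numbered
by the $\bla$ with $\|\bla\|=n$. Let $\CA$ be the direct sum over $n$ of the
spaces of class functions on $G_n$, with the usual scalar product. It is
identified with the ring of symmetric functions in a family of alphabets
$X=(X_\theta)_{\theta\in\Theta}$, so that the character $\chi_\bla$ of
$\pi_\bla$ is $s_\bla[X]=\prod_\theta s_{\bla(\theta)}[X_\theta]$. Parabolic
induction is the product, and parabolic restriction is the coproduct
$\phi[X]\mapsto\phi[X+Y]$. Our partitions are transposed with respect
to~\cite{Mac}. Thus the trivial representation corresponds to a row, and the
Gelfand--Graev representation $\Gamma_k$ of $G_k$ is the sum of all $\pi_\bka$
such that $\|\bka\|=k$ and each $\bka(\theta)$ is a column. Finally,
\begin{equation}
\label{dim}
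\dim\pi_\bla=\delta_\bla\prod_{i=1}^n(q^i-1),\qquad
\delta_\bla=\prod_\theta\delta_{\bla(\theta)}(q_\theta),
\end{equation}
where $\delta_\la(Q)=Q^{n(\la)}\prod_{\square\in\la}(Q^{h(\square)}-1)^{-1}$,
$n(\la)=\sum(i-1)\la_i$, and $h(\square)$ is the hook length.

Square brackets denote plethystic substitution. For instance,
$$p_r\Big[\frac{QY-X}{Q-1}\Big]=\frac{Q^rp_r[Y]-p_r[X]}{Q^r-1}.$$
In a substitution involving the whole family $X$, the letter $q$ stands for
$q_\theta$ on the alphabet $X_\theta$. Thus $\phi[qX]=q^n\phi[X]$ for a class
function $\phi$ on $G_n$.

\subsection{Restriction to the mirabolic subgroup}
\label{restr}
Let $P_v\subset G_n$ be the stabilizer of $v\in V$, and $P=P_{e_1}$. We fix a
nontrivial character $\psi$ of $\Fq$. For $1\leq k\leq n$ let $U_k\subset P$
consist of the elements which act trivially on $V/V_k$ and on $V_i/V_{i-1}$ for
$i\leq k$. Put $\psi_k(u)=\psi(u_{12}+\ldots+u_{k-1,k})$. According
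to~\cite[\S13]{Z}, the irreducible representations of $P$ are
$$\tau_\bmu=\Ind_{G_{n-k}U_k}^P(\pi_\bmu\otimes\psi_k),\qquad
\|\bmu\|=n-k<n.$$
By induction in stages,
\begin{equation}
\label{stages}
\Ind_P^{G_n}\tau_\bmu=\Gamma_k\times\pi_\bmu.
\end{equation}

We call a pair of partitions $(\la,\mu)$ {\em admissible} if $\la/\mu$ is a
vertical strip, possibly empty. We call $(\bla,\bmu)$ admissible if all
$(\bla(\theta),\bmu(\theta))$ are. By~(\ref{stages}) and the Pieri rule,
$\pi_\bla|_P$ is the direct sum of the $\tau_\bmu$ over the admissible pairs
with $\bmu\ne\bla$. For $v\ne0$ let $\pr_{\bmu,v}\in\End(\pi_\bla)$ be the
projection onto the corresponding constituent for $P_v$. We also put
$\pr_{\bla,0}=1$, and $\pr_{\bmu,v}=0$ in the remaining cases ($\bmu=\bla$,
$v\neq0$, or $\bmu\ne\bla$, $v=0$). We define
$$\chi_{\bla\bmu}(g,v)=\tr(\pi_\bla(g)\pr_{\bmu,v}).$$
The generalized characters are the functions $\chi_{\bla\bmu}(\,\cdot\,,e_1)$
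with $\bmu\neq\bla$, and $\chi_{\bla\bla}(\,\cdot\,,0)$ is the ordinary
character.

Let $\CM_n$ be the space of $G_n$-invariant functions on $G_n\times V$, with
the scalar product
$\langle f,f'\rangle=|G_n|^{-1}\sum_{g,v}f(g,v)\overline{f'(g,v)}$. Let
$\CM=\bigoplus_{n\geq0}\CM_n$.

\begin{lem}
\label{orth}
The functions $\chi_{\bla\bmu}$, for admissible $(\bla,\bmu)$, form an
orthogonal basis of $\CM$, and
$\langle\chi_{\bla\bmu},\chi_{\bla\bmu}\rangle=\delta_\bmu/\delta_\bla$.
\end{lem}

\begin{proof}
An element of $\CM_n$ is the same as a class function (at $v=0$) together with
a $P$-conjugation invariant function (at $v=e_1$). By Schur orthogonality, the
latter functions form the orthogonal sum of the spaces $\End_P(\pi_\bla)$, and
the mean of $|\tr(\pi_\bla(g)T)|^2$ over $G_n$ is $\tr(TT^*)/\dim\pi_\bla$. So
we get an orthogonal basis. For $\bmu\ne\bla$ the square of the norm is
$(q^n-1)\dim\tau_\bmu/\dim\pi_\bla$. By~(\ref{stages}), (\ref{dim}) and
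$\dim\Gamma_k=\prod_{i\leq k}(q^i-1)$, the numerator equals
$\delta_\bmu\prod_{i\leq n}(q^i-1)$.
\end{proof}

\subsection{The characteristic map}
\label{charmap}
For $\phi_1,\phi_2\in\CA$ we define $\phi_1\star\phi_2\in\CM$ by
\begin{equation}
\label{star}
(\phi_1\star\phi_2)(g,v)=\sum_{F\ni v,\ gF=F}\phi_1(g|_F)\,\phi_2(g|_{V/F}).
\end{equation}
This is the two-sided action of $\CA$ on the generator of the mirabolic Green
bimodule of~\cite[5.4]{FGT}. Part b) of the next lemma is stated there.

For partitions $\eta,\zeta$ let $\eta\cup\zeta$ be the partition formed by the
rows of both, and let $\eta^-$ be $\eta$ without its first column. The map
\begin{equation}
\label{iota}
\iota(\eta,\zeta)=(\eta\cup\zeta,\ \eta^-\cup\zeta)
\end{equation}
is a bijection from all pairs of partitions to the admissible pairs
$(\la,\mu)$: one recovers $\eta$ as the collection of rows of $\la$ that meet
$\la/\mu$. We apply $\iota$ to pairs $(\bet,\bze)$ pointwise.

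\begin{lem}
\label{gram}
a) If $A,B$ are two families of alphabets, then
$$\langle\phi_1\star\phi_2,\phi'_1\star\phi'_2\rangle=
\big\langle\phi_1[qA+B]\,\phi_2[A+B],\ \phi'_1[A]\,\phi'_2[B]\big\rangle.$$

b) The map $\star:\CA\otimes\CA\to\CM$ is bijective.
\end{lem}

\begin{proof}
a) We may assume that all four functions are homogeneous. After summing over
$v$, the left hand side is a sum over the pairs $(F,F')$, weighted by
$q^{\dim F\cap F'}$. The pairs with $\dim F\cap F'=i$ form one orbit. It
contributes $q^i$ times the mean of
$$\phi_1(g|_F)\,\phi_2(g|_{V/F})\,
\overline{\phi'_1(g|_{F'})\,\phi'_2(g|_{V/F'})}$$
over the stabilizer of $(F,F')$. Write $V=W_1\oplus\ldots\oplus W_4$ with
$F=W_1\oplus W_2$ and $F'=W_1\oplus W_3$. Apart from the diagonal blocks of
$g$, the four factors involve the four independent blocks
$g_{12},g_{34},g_{13},g_{24}$. Averaging over these blocks replaces each
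function by its parabolic restriction. Averaging over the diagonal blocks then
gives the part of the right hand side in which $\phi_1[qA+B]$ has degree $i$ in
$A$.

b) The substitution $X=qA+B$, $Y=A+B$ is invertible, so $\star$ is injective
by a). The dimensions agree in each degree by Lemma~\ref{orth}
and~(\ref{iota}).
\end{proof}

We denote by $\ch$ the inverse of $\star$, so that
$\ch(\phi_1\star\phi_2)=\phi_1[X]\phi_2[Y]$.

\subsection{Pairs of tableaux}
\label{tableaux}
Let $Q\geq2$ be a real number. A {\em square} $(\la,\mu;\xi,\nu)$ consists of
two admissible pairs $(\la,\mu)$ and $(\xi,\nu)$ such that $\la/\xi$ and
$\mu/\nu$ are horizontal strips, and $|\la/\mu|-|\xi/\nu|$ is $0$ or $1$.
With the convention $\xi_0=\infty$, we define the finite sets
\begin{equation}
\label{UD}
\begin{split}
\sU&=\{Q^{\mu_i+1-i}:\ \xi_i\leq\mu_i<\xi_{i-1}\},\\
\sD&=\{Q^{\xi_i-i}:\ \mu_{i+1}<\xi_i\leq\mu_i\}.
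\end{split}
\end{equation}
In each set, different rows $i\geq1$ give different elements. Let
$I\subset\sU$ come from the rows with $\la_i>\mu_i$, and let $J\subset\sD$ come
from the rows with $\nu_i<\xi_i$. Writing
$\Delta(S,S')=\prod_{x\in S,\,y\in S'}|x-y|$, we define the weight of the
square as
\begin{equation}
\label{weight}
p(\la,\mu;\xi,\nu)=
\frac{\Delta(I,\sD\setminus J)\,\Delta(\sU\setminus I,J)}
{\Delta(I,\sU\setminus I)\,\Delta(J,\sD\setminus J)}.
\end{equation}
It is a rational function of $Q$. For an admissible pair $(\la,\mu)$ and
$0\leq l\leq N$ we consider the sum
\begin{equation}
\label{sum}
\sum\ \prod_{i=1}^Np(\la^i,\mu^i;\la^{i-1},\mu^{i-1})\,
t_i^{|\la^i/\la^{i-1}|}.
\end{equation}
It is taken over the sequences $(\la^i,\mu^i)_{0\leq i\leq N}$ from
$(\emptyset,\emptyset)$ to $(\la,\mu)$ in which consecutive pairs form squares,
and $|\la^l/\mu^l|=|\la/\mu|$. Such a sequence is a pair of semistandard
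tableaux of shapes $\la$ and $\mu$.

\begin{prop}
\label{symm}
There is a unique symmetric function $R_{\la\mu}[A,B;Q]$ in two alphabets which
for all $l,N$ specializes to~(\ref{sum}) at $A=t_1+\ldots+t_l$,
$B=t_{l+1}+\ldots+t_N$.
\end{prop}

We put
$$S_{\la\mu}[X,Y;Q]=\frac{\delta_\mu(Q)}{\delta_\la(Q)}\,
R_{\la\mu}\Big[\frac{X-Y}{Q-1},\ \frac{QY-X}{Q-1};\ Q\Big].$$

\begin{thm}
\label{main}
For any admissible pair $(\bla,\bmu)$ we have
$$\ch(\chi_{\bla\bmu})=\prod_{\theta\in\Theta}
S_{\bla(\theta)\bmu(\theta)}[X_\theta,Y_\theta;q_\theta].$$
\end{thm}

Proposition~\ref{symm} and Theorem~\ref{main} are proved in~\ref{end}.

\subsection{Examples}
\label{examples}
If $\mu=\la$, then $\mu^i=\la^i$ for all $i$ and all the weights are $1$. Hence
$R_{\la\la}=s_\la[A+B]$ and $S_{\la\la}=s_\la[Y]$. If $\mu=\emptyset$, the
weights are again $1$, and $R_{(1^k)\emptyset}=s_{(1^k)}[A]$. Next,
\begin{align*}
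R_{(11)(1)}&=s_{11}[A]+\frac{Q}{Q+1}\,s_1[A]s_1[B],\\
S_{(11)(1)}&=s_1[X-Y]s_1[Y]-Q^{-1}s_2[X-Y].
\end{align*}
For the trivial character $\theta$ of $G_1$ and $v\neq0$, this function equals
$1$ if $g$ preserves the line through $v$, and $-1/q$ otherwise. This is indeed
the matrix coefficient of the $P_v$-fixed vector in the Steinberg
representation of $G_2$. One more example is
\begin{multline*}
R_{(21)(2)}=s_{21}[A]+s_{11}[A]s_1[B]\\
+\frac{Q^2}{Q^2+Q+1}\,s_2[A]s_1[B]+\frac{Q^2+Q}{Q^2+Q+1}\,s_1[A]s_2[B].
\end{multline*}

\section{Reduction to Hecke algebras}
\label{Hecke}

\subsection{Recollections}
\label{recoll}
Let $H_n=H_n(Q)$ be the complex Hecke algebra of $\gS_n$, with the basis $T_w$
and the relations $(T_s-Q)(T_s+1)=0$, see~\cite{DJ,Mat}. It has an antilinear
anti-involution $T_w^*=T_{w^{-1}}$, and a trace $\tr_0$ (the coefficient of
$T_1$). For the scalar product $\langle h,h'\rangle=\tr_0(hh'^*)$ the $T_w$ are
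orthogonal, and $\langle T_w,T_w\rangle=Q^{\ell(w)}$. We regard
$H_j\otimes H_{n-j}$ as a subalgebra of $H_n$.

The algebra $H_n$ is semisimple, and its induction and restriction rules are
those of $\gS_n$. For $\la\vdash n$ let $z_\la$ be the central idempotent, and
fix a selfadjoint primitive idempotent $f_\la\in z_\la H_n$. We write
$\sh_r=f_{(r)}$ and $\se_k=f_{(1^k)}$, so that $T_s\sh_r=Q\sh_r$ and
$T_s\se_k=-\se_k$.

For a word $\bi=(\theta_1,\ldots,\theta_m)$ put
$I(\bi)=\theta_1\times\ldots\times\theta_m$. This is a direct sum over the
flags $F_\bullet$ with $\dim F_a/F_{a-1}=d(\theta_a)$. The intertwining
operators are as follows, see~\cite{HL,JS}. The space
$\Hom(I(\bi),I(\bj))$ has a basis $T_w$ numbered by the permutations $w$ taking
$\bi$ to $\bj$. The matrix entry of $T_w$ from $F_\bullet$ to $F'_\bullet$
vanishes unless there is a splitting $V=\bigoplus L_a$ with
\begin{equation}
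\label{position}
F_b=\bigoplus_{a\leq b}L_a,\qquad F'_b=\bigoplus_{w(a)\leq b}L_a.
\end{equation}
These operators are compatible with concatenation of words, and
$T_wT_{w'}=T_{ww'}$ when the lengths add. They are normalized so that
$T_s^2=1$ if a simple reflection $s$ exchanges two different letters, and
$(T_s-q_\theta)(T_s+1)=0$ if it exchanges two letters $\theta$.

Let $w_\theta$ be the permutation induced by $w$ on the $m_\theta$ letters
$\theta$. The above relations say that $T_w\mapsto\bigotimes T_{w_\theta}$ is
an isomorphism
\begin{equation}
\label{colour}
\Hom(I(\bi),I(\bj))\simeq\bigotimes_\theta H_{m_\theta}(q_\theta)
\end{equation}
compatible with composition and concatenation. The image of the idempotent
$\bigotimes f_{\bla(\theta)}$ is $\pi_\bla$.

\subsection{Two projections}
\label{two}
Let $(\la,\mu)$ be admissible, $n=|\la|$ and $k=|\la/\mu|$. For $0\leq j\leq n$
let $E$ be the orthogonal projection of $H_n$ onto the span of the $T_w$ with
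$w\{1,\ldots,k\}\subset\{1,\ldots,j\}$. It commutes with the left action of
$H_j\otimes H_{n-j}$ and with the right action of $H_k\otimes H_{n-k}$. For
$\eta\vdash j$ and $\zeta\vdash n-j$ we define
\begin{equation}
\label{defa}
a^{\la\mu}_{\eta\zeta}(Q)=
\tr\big(z_\la E,\ (f_\eta\otimes f_\zeta)H_n(\se_k\otimes f_\mu)\big).
\end{equation}
This is the trace of a product of two orthogonal projections, so it is
nonnegative. We put $a^{\la\mu}_{\eta\zeta}=0$ if $|\eta|+|\zeta|\ne|\la|$.

\begin{prop}
\label{expand}
We have
$$\chi_\bet\star\chi_\bze=\sum_{(\bla,\bmu)}\Big(\prod_\theta
a^{\bla(\theta)\bmu(\theta)}_{\bet(\theta)\bze(\theta)}(q_\theta)\Big)
\chi_{\bla\bmu}.$$
\end{prop}

\begin{proof}
Let $\Pi=\pi_\bet\times\pi_\bze$, and let $z_\bla$ be the projection onto its
$\pi_\bla$-isotypic part. For a subspace $K\subset V$ let $E_K$ be the
projection of $\Pi$ onto the sum of the terms with $F\supset K$. Then
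$$(\chi_\bet\star\chi_\bze)(g,v)=\tr(\Pi(g)E_{\langle v\rangle}).$$
Write $z_\bla\Pi=\pi_\bla\otimes M$. The operator
$z_\bla E_{\langle v\rangle}z_\bla$ commutes with $P_v$, so it has the form
$\sum_\bmu\pr_{\bmu,v}\otimes E_\bmu$ with $E_\bmu\in\End(M)$. Thus the
coefficient of $\chi_{\bla\bmu}$ is $\tr E_\bmu$. Let $k=n-\|\bmu\|$. If $k=0$,
this coefficient is $\dim M$. If $k>0$, it is the trace of $z_\bla E_{V_1}$ on
\begin{equation}
\label{homs}
\Hom_P(\tau_\bmu,\Pi)=\Hom_{G_{n-k}U_k}(\pi_\bmu\otimes\psi_k,\Pi)=
\Hom_{G_n}(\Gamma_k\times\pi_\bmu,\Pi).
\end{equation}

We claim that $E_{V_1}=E_{V_k}$ on the $(U_k,\psi_k)$-eigenvectors of $\Pi$.
Suppose that $F$ contains $V_1$ but not $V_k$. Choose $i<k$ with
$V_i\subset F$ and $e_{i+1}\notin F$, and a linear form $\varphi$ with
$\varphi(F)=0$ and $\varphi(e_{i+1})=1$. The transvection
$x\mapsto x+c\varphi(x)e_i$ lies in $U_k$, and $\psi_k$ takes the value
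$\psi(c)$ on it. But it acts trivially on $F$ and on $V/F$. Hence the
$F$-component of an eigenvector vanishes, as claimed.

An element of the last space in~(\ref{homs}) is a matrix, with columns numbered
by the $k$-dimensional subspaces $K$ and rows numbered by the subspaces $F$. By
the claim, $E_{V_1}$ acts on this space as the operator $\mathbf E$ which erases
the entries with $K\not\subset F$. So the coefficient is the trace of
$z_\bla\mathbf E$ on $\Hom(\Gamma_k\times\pi_\bmu,\Pi)$, and this is also true
for $k=0$. Only one summand $\pi_\bka$ of $\Gamma_k$ contributes, namely the
one with $|\bka(\theta)|=k_\theta:=|\bla(\theta)/\bmu(\theta)|$.

We may assume that $|\bet(\theta)|+|\bze(\theta)|=|\bla(\theta)|$ for all
$\theta$, since otherwise $z_\bla=0$. We realize
$\pi_\bka,\pi_\bmu,\pi_\bet,\pi_\bze$ as images of idempotents in
$I(\bi),I(\bi'),I(\bj),I(\bj')$. Then~(\ref{colour}) gives
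$$\Hom(\pi_\bka\times\pi_\bmu,\Pi)=\bigotimes_\theta
(f_{\bet(\theta)}\otimes f_{\bze(\theta)})H_{|\bla(\theta)|}(q_\theta)
(\se_{k_\theta}\otimes f_{\bmu(\theta)}),$$
and $z_\bla=\bigotimes z_{\bla(\theta)}$. By~(\ref{position}), $\mathbf E$ fixes
$T_w$ if $w$ takes all the positions of $\bi$ to positions of $\bj$, and kills
it otherwise. This is a separate condition on each $w_\theta$. So $\mathbf E$
is the tensor product of the projections $E$, and the trace is the product of
the traces~(\ref{defa}).
\end{proof}

\section{Mackey bases and exterior algebras}
\label{Mackey}

\subsection{Mackey decomposition}
\label{mack}
Let $0\leq k,r\leq n$. A double coset in
$(\gS_{n-r}\times\gS_r)\backslash\gS_n/(\gS_k\times\gS_{n-k})$ is determined by
the number $\eps$ of $i\leq k$ with $w(i)>n-r$. Put $m=n-k-r+\eps$. The
shortest element $d=d_\eps$ of the coset exchanges the two middle blocks of the
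composition $(k-\eps,\eps,m,r-\eps)$. Let
$$H'=H_{k-\eps}\otimes H_\eps\otimes H_m\otimes H_{r-\eps}.$$
This is a subalgebra of $H_k\otimes H_{n-k}$, and conjugation by $T_d$
identifies it with a parabolic subalgebra of $H_{n-r}\otimes H_r$. Each element
of the coset has a unique factorization $w_1w_2dw_3$. Here $w_2$ lies in the
Weyl group of $H'$, while $w_1\in\gS_{n-r}\times\gS_r$ and
$w_3\in\gS_k\times\gS_{n-k}$ are shortest in their cosets modulo that group.
The lengths add in this factorization, see~\cite{DJ}. Hence
$h_1\otimes h_2\mapsto h_1T_dh_2$ identifies the span of the coset with
$(H_{n-r}\otimes H_r)\otimes_{H'}(H_k\otimes H_{n-k})$. Moreover,
\begin{equation}
\label{scalar}
\langle h_1T_dh_2,h'_1T_dh'_2\rangle=
Q^{\ell(d)}\tr_0\big(\BE(h_1'^*h_1)\,\BE(h_2h_2'^*)\big),
\end{equation}
where $\BE$ is the orthogonal projection onto $H'$. To see this, write
$h_1=\sum T_{w_1}c_{w_1}$ and $h_2=\sum c_{w_3}T_{w_3}$ with coefficients in
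$H'$, and likewise for $h'_1,h'_2$. Then use that $\BE$ is a map of
$H'$-bimodules, that
$\BE(T_{w'_1}^*T_{w_1})=\delta_{w_1w'_1}Q^{\ell(w_1)}$, and the similar formula
for $w_3$.

Let $\mu\vdash n-k$. We multiply $H_n$ by $1\otimes\sh_r$ on the left and by
$\se_k\otimes f_\mu$ on the right. The cosets with $\eps\geq2$ give zero, since
$H_\eps$ acts by two different characters on the two sides. For $\eps\leq1$ we
decompose the tensor product over $H_m$ according to the simple modules
$\nu\vdash m$. By the Pieri rule,
$(f_\nu\otimes\sh_{r-\eps})H_{n-k}f_\mu$ is a line $\BC\beta_\nu$ if $\mu/\nu$
is a horizontal strip, and is zero otherwise. We obtain an isomorphism of left
$H_{n-r}$-modules
\begin{equation}
\label{mackey}
\bigoplus_{\nu,\eps}H_{n-r}(\se_{k-\eps}\otimes f_\nu)\
\stackrel{\sim}{\longrightarrow}\ (1\otimes\sh_r)H_n(\se_k\otimes f_\mu).
\end{equation}
The sum is over $0\leq\eps\leq\min(1,k)$ and the horizontal strips $\mu/\nu$ of
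size $r-\eps$. On the summand $(\nu,\eps)$ the map is
$$j_{\nu,\eps}(\alpha)=(\alpha\otimes\sh_r)\,T_{d_\eps}\,(\se_k\otimes\beta_\nu).$$

\subsection{Two bases}
\label{bases}
Until the end of~\ref{cauchy} we fix two partitions $\mu,\xi$, and we consider
$$\CH=\bigoplus_n\CH_n,\qquad
\CH_n=(f_\xi\otimes\sh_r)H_n(\se_k\otimes f_\mu),$$
where $k=n-|\mu|\geq0$ and $r=n-|\xi|\geq0$. We assume that $\CH\neq0$.

By the Pieri rules, $z_\la\CH_n$ is a line if $\la/\mu$ is a vertical strip and
$\la/\xi$ is a horizontal strip, and is zero otherwise. We choose unit vectors
$u_\la$ in these lines. They form our first orthonormal basis of $\CH$.

Now let $\mu/\nu$ be a horizontal strip, and $\xi/\nu$ a vertical strip. Let
$\alpha_\nu$ span the line $f_\xi H_{|\xi|}(\se_{|\xi/\nu|}\otimes f_\nu)$.
By~(\ref{mackey}), the vectors
$$\tilde u_{\nu,\eps}=j_{\nu,\eps}(\alpha_\nu)\in\CH_{|\mu|+|\xi|-|\nu|+\eps},
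\qquad\eps=0,1,$$
form a second basis. We denote the corresponding unit vectors by
$u_{\nu,\eps}$.

\begin{lem}
\label{norms}
The vectors $\tilde u_{\nu,\eps}$ are pairwise orthogonal, and the ratio
$\|\tilde u_{\nu,1}\|/\|\tilde u_{\nu,0}\|$ depends only on $|\nu|$.
\end{lem}

\begin{proof}
Different double cosets are orthogonal. Within one coset we
apply~(\ref{scalar}). The projection of $\alpha_{\nu'}^*\alpha_\nu$ to
$H_{k-\eps}\otimes H_m$ lies in $\se_{k-\eps}\otimes f_{\nu'}H_mf_\nu$, which
is zero for $\nu'\ne\nu$.

Now fix $\nu$, and put $k=|\xi/\nu|$, $r=|\mu/\nu|$. The algebra $H'$ and the
elements $\alpha_\nu,\beta_\nu$ are the same for both values of $\eps$. In
passing from $\eps=0$ to $\eps=1$, formula~(\ref{scalar}) acquires the factor
$Q^{|\nu|}$, and $\sh_r,\se_k$ are replaced by the projections of
$\sh_{r+1},\se_{k+1}$ to $H_r,H_k$. These projections are positive multiples of
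$\sh_r,\se_k$, with coefficients depending only on $r,k$.
\end{proof}

Both bases are numbered by subsets. Let $\mu\vee\xi$ and $\mu\wedge\xi$ be the
union and the intersection of the two diagrams. The conditions on $\la$ and on
$\nu$ are
\begin{gather*}
\max(\mu_i,\xi_i)\leq\la_i\leq\min(\mu_i+1,\xi_{i-1}),\\
\max(\mu_{i+1},\xi_i-1)\leq\nu_i\leq\min(\mu_i,\xi_i).
\end{gather*}
They are independent for different rows. They leave two choices in the rows
listed in~(\ref{UD}), and one choice in the other rows. We attach the number
$Q^{j-i}$ to the box $(i,j)$. Then $\la$ is obtained from $\mu\vee\xi$ by
adding an arbitrary set of boxes $I\subset\sU$, and $\nu$ is obtained from
$\mu\wedge\xi$ by removing an arbitrary set $J\subset\sD$.

We give $\CH_n$ the degree $n-|\mu\vee\xi|$. Then $u_\la=u_I$ has degree $|I|$,
and $u_{\nu,\eps}$ has degree $|J|+\eps$. The two degrees are equal exactly
when $(\la,\mu;\xi,\nu)$ is a square with $|\la/\mu|-|\xi/\nu|=\eps$. Comparing
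dimensions gives $|\sU|=|\sD|+1$. Note also that $\sU\cap\sD=\emptyset$.
Indeed, if $\xi_i\leq\mu_i<\xi_{i-1}$, then $\mu_i+1-i$ lies strictly between
two consecutive terms of the decreasing sequence $(\xi_j-j)_{j\geq0}$.

\subsection{The Koszul differential}
The degrees of $\CH$ are connected by the operation of adding one strand.

\begin{lem}
\label{koszul}
Define $D:\CH\to\CH$ by $Du_{\nu,0}=u_{\nu,1}$ and $Du_{\nu,1}=0$. Then $Du_I$
is a linear combination of the vectors $u_{I\cup\{x\}}$,
$x\in\sU\setminus I$.
\end{lem}

\begin{proof}
We write $T_i$ for the generator attached to $(i,i+1)$. For $u\in\CH_n$ put
$$D'u=(f_\xi\otimes\sh_{r+1})\,(u\otimes1)\,T_nT_{n-1}\cdots T_{k+1}\,
(\se_{k+1}\otimes f_\mu)\in\CH_{n+1}.$$
For $|\la^+|=n+1$ we have $z_{\la^+}(u_\la\otimes1)=0$ unless
$\la^+\supset\la$. So $D'$ has the required property. It remains to show that
in each degree $D'$ is a nonzero multiple of $D$.

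For $h\in H_k$ and $h'\in H_{n-k}$ we have
\begin{equation}
\label{slide}
(h\otimes h'\otimes1)\,T_n\cdots T_{k+1}=
T_n\cdots T_{k+1}\,(h\otimes1\otimes h').
\end{equation}
Since $\tilde u_{\nu,0}=(\alpha_\nu\otimes\sh_r)(\se_k\otimes\beta_\nu)$, we get
$$D'\tilde u_{\nu,0}=(\alpha_\nu\otimes\sh_{r+1})\,T_n\cdots T_{k+1}\,
(\se_{k+1}\otimes\beta_\nu)=Q^r\tilde u_{\nu,1}.$$
Here $\sh_{r+1}$ absorbs the first $r$ factors $T_i$, and the remaining ones
make up $T_{d_1}$. By Lemma~\ref{norms}, $D'u_{\nu,0}$ is a positive multiple
of $u_{\nu,1}$, with a coefficient depending only on the degree.

Using~(\ref{slide}) once more, we find
$$D'^2u=(f_\xi\otimes\sh_{r+2})\,(u\otimes1\otimes1)\,T_w\,
(\se_{k+2}\otimes f_\mu),$$
where $w$ is the shortest permutation taking $k+1,k+2$ to $n+1,n+2$. We have
$T_{n+1}T_w=T_wT_{k+1}$. Substituting the two sides of this equality for $T_w$
gives $QD'^2u=-D'^2u$. Thus $D'^2=0$, and $D'u_{\nu,1}=0$.
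\end{proof}

Clearly $D^2=0$ and $DD^*+D^*D=1$, and $\ker D^*$ is spanned by the
$u_{\nu,0}$.

\subsection{Jucys--Murphy elements}
Let $Z$ be the operator on $\CH$ given by $Zu_I=(\sum_{x\in I}x)\,u_I$. By the
{\em compression} of an operator to a subspace we mean its restriction followed
by the orthogonal projection.

\begin{lem}
\label{murphy}
The compression of $Z$ to $\ker D^*$ multiplies $u_{\nu,0}$ by
$\sum_{y\in J}y$.
\end{lem}

\begin{proof}
For an interval $K\subset[1,n]$ put
$$Z_K=|K|+(Q-1)\sum_{i<j,\ i,j\in K}Q^{i-j}\,T_{(ij)}.$$
This is the sum of the Jucys--Murphy elements of the Hecke algebra of $K$. It is
central in that algebra, and acts on the simple module $\la$ by
$C(\la)=\sum_{(i,j)\in\la}Q^{j-i}$, see~\cite[Chapter~3]{Mat}. Thus
$Z=Z_{[1,n]}-C(\mu\vee\xi)$ on $\CH_n$.

If $u_{\nu,0}\in\CH_n$, then $k\leq n-r$, and
$$Z_{[1,n]}=Z_{[1,n-r]}+Z_{[k+1,n]}-Z_{[k+1,n-r]}+Z',$$
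where $Z'$ involves only the transpositions $(ij)$ with $i\leq k$ and $j>n-r$.
We insert this central element between the two factors of
$\tilde u_{\nu,0}=(\alpha_\nu\otimes\sh_r)(\se_k\otimes\beta_\nu)$. The first
three terms act by $C(\xi)$, $C(\mu)$ and $-C(\nu)$. The last one gives a vector
supported on the double coset $\eps=1$, which is orthogonal to $\ker D^*$.
Finally,
$$C(\xi)+C(\mu)-C(\nu)-C(\mu\vee\xi)=C(\mu\wedge\xi)-C(\nu)=\sum_{y\in J}y.
\qedhere$$
\end{proof}

\subsection{Cauchy determinants}
\label{cauchy}
The last two lemmas determine the transition matrix up to phases.

\begin{prop}
\label{local}
If $u_\la$ and $u_{\nu,\eps}$ have the same degree, then
$$|\langle u_\la,u_{\nu,\eps}\rangle|^2=p(\la,\mu;\xi,\nu).$$
\end{prop}

\begin{proof}
We start with the part $L\subset\CH$ of degree one. It has the basis $u_x$,
$x\in\sU$, and contains the unit vector $\ba=Du_\emptyset=\sum a_xu_x$. We have
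$L\cap\ker D^*=\ba^\perp$. The spectrum of $Z|_L$ is $\sU$, and by
Lemma~\ref{murphy} the spectrum of its compression to $\ba^\perp$ is $\sD$. By
Cramer's rule,
\begin{equation}
\label{resolvent}
\sum_{x\in\sU}\frac{|a_x|^2}{t-x}=\langle(t-Z)^{-1}\ba,\ba\rangle=
\frac{\prod_{y\in\sD}(t-y)}{\prod_{x\in\sU}(t-x)}.
\end{equation}
For $y\in\sD$ put $\bb_y=(Z-y)^{-1}\ba$. By~(\ref{resolvent}) it is orthogonal
to $\ba$, so it is an eigenvector of the compression with the eigenvalue $y$.
Taking the residue of~(\ref{resolvent}) at $x$ and the derivative at $y$, we
get
\begin{equation}
\label{ab}
|a_x|^2=\frac{\Delta(x,\sD)}{\Delta(x,\sU\setminus x)}\ne0,\qquad
\|\bb_y\|^{-2}=\frac{\Delta(y,\sU)}{\Delta(y,\sD\setminus y)}.
\end{equation}

Next we identify $\CH$ with the exterior algebra $\bigwedge L$. By
Lemma~\ref{koszul} we can write $D=\sum_xD_x$, where $D_x$ takes $u_I$ into
$\BC u_{I\cup\{x\}}$ if $x\notin I$, and to zero otherwise. We separate the
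homogeneous components of the relations $D^2=0$ and $DD^*+D^*D=1$ with respect
to the grading by ${\mathbb Z}^\sU$. This shows that for $x\ne x'$ the operator
$D_{x'}$ anticommutes with $D_x$ and with $D_x^*$. Hence it commutes with
$D_x^*D_x$, which acts on $u_\emptyset$ by $|a_x|^2$. By induction, for
$I=\{x_1,\ldots,x_s\}$ the vector $D_{x_1}\cdots D_{x_s}u_\emptyset\in\BC u_I$
has the norm $\prod|a_{x_i}|$. Therefore
$$a_{x_1}u_{x_1}\wedge\ldots\wedge a_{x_s}u_{x_s}\ \mapsto\
D_{x_1}\cdots D_{x_s}u_\emptyset$$
is a unitary isomorphism $\bigwedge L\simeq\CH$. Under it $D$ is the
multiplication by $\ba$, and $Z$ is the derivation extending $Z|_L$. Also,
$u_I$ is $\bigwedge_{x\in I}u_x$ up to a phase.

It follows that $\ker D^*=\bigwedge(\ba^\perp)$, and that the compression of
$Z$ to this subspace is the derivation extending the compression to
$\ba^\perp$. Its eigenvectors are $\bb_J=\bigwedge_{y\in J}\bb_y$, with the
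eigenvalues $\sum_{y\in J}y$. These eigenvalues are distinct, since $\sD$
consists of distinct powers of $Q\geq2$. By Lemma~\ref{murphy}, $u_{\nu,0}$ is
proportional to $\bb_J$. Hence $u_{\nu,1}$ is proportional to $\ba\wedge\bb_J$.
We conclude that
$$|\langle u_I,u_{\nu,\eps}\rangle|^2=
\prod_{x\in I}|a_x|^2\cdot\prod_{y\in J}\|\bb_y\|^{-2}\cdot(\det M)^2,$$
where $M$ is the matrix $(1/(x-y))_{x\in I,\,y\in J}$, with a column of ones
appended if $\eps=1$. In both cases Cauchy's formula gives
$$(\det M)^2=\Delta(I,J)^{-2}\prod_{x\in I}\Delta(x,I\setminus x)
\prod_{y\in J}\Delta(y,J\setminus y).$$
Together with~(\ref{ab}) this is~(\ref{weight}).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\label{end}
Proposition~\ref{symm} is contained in the following statement.

\begin{prop}
\label{schur}
The sum~(\ref{sum}) is the specialization of
$$R_{\la\mu}[A,B;Q]=\sum_{\eta,\zeta}a^{\la\mu}_{\eta\zeta}(Q)\,
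s_\eta[A]\,s_\zeta[B].$$
\end{prop}

\begin{proof}
Let $\gamma=(\gamma_1,\ldots,\gamma_N)$ be a composition of $n=|\la|$, zero
parts allowed. Put $j=\gamma_1+\ldots+\gamma_l$ and
$\sh_\gamma=\sh_{\gamma_1}\otimes\ldots\otimes\sh_{\gamma_N}$. By Young's rule,
the multiplicity of the simple module $(\eta,\zeta)$ in
$\sh_\gamma(H_j\otimes H_{n-j})$ is the coefficient of $t^\gamma$ in
$s_\eta[A]s_\zeta[B]$. So the coefficient of $t^\gamma$ in the right hand side
is the trace of $z_\la E$ on $\sh_\gamma H_n(\se_k\otimes f_\mu)$.

We say that $w\in\gS_n$ has type $\vec\eps=(\eps_1,\ldots,\eps_N)$ if exactly
$\eps_i$ of the numbers $w(1),\ldots,w(k)$ lie in the $i$-th block of $\gamma$.
Let $E_{\vec\eps}$ be the projection onto the span of the $T_w$ of this type.
Then $E$ is the sum of the $E_{\vec\eps}$ with $\eps_1+\ldots+\eps_l=k$. Put
$$b^{\la\mu}_{\gamma,\vec\eps}=
\tr\big(z_\la E_{\vec\eps},\ \sh_\gamma H_n(\se_k\otimes f_\mu)\big).$$
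Let $\gamma'$ and $\vec\eps\,'$ be obtained by dropping the last entries. It
suffices to prove that
\begin{equation}
\label{recursion}
b^{\la\mu}_{\gamma,\vec\eps}=\sum p(\la,\mu;\xi,\nu)\,
b^{\xi\nu}_{\gamma',\vec\eps\,'},
\end{equation}
the sum being over the squares with $|\la/\xi|=\gamma_N$ and
$|\xi/\nu|=k-\eps_N$.

We apply~(\ref{mackey}) with $r=\gamma_N$. If $\eps_N\geq2$, both sides
of~(\ref{recursion}) vanish. Otherwise, the image of $E_{\vec\eps}$ is the
direct sum over $\nu$ of the images under $j_{\nu,\eps_N}$ of the spaces
$E_{\vec\eps\,'}\sh_{\gamma'}H_{n-r}(\se_{k-\eps_N}\otimes f_\nu)$. Indeed, if
$w'\in\gS_{n-r}$ has type $\vec\eps\,'$, then
$T_{w'}T_{d_\eps}=T_{w'd_\eps}$ has type $(\vec\eps\,',\eps)$, and the other
factors in $j_{\nu,\eps}$ do not change the type. For the same reason
$E_{\vec\eps}$ is block diagonal in~(\ref{mackey}), with the blocks
$E_{\vec\eps\,'}$ for $\eps=\eps_N$ and zero for $\eps\ne\eps_N$.

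The element $z_\la$ acts on~(\ref{mackey}) as an endomorphism of
$H_{n-r}$-modules. The summand $H_{n-r}(\se_{k-\eps}\otimes f_\nu)$ is
multiplicity free, and its constituents are the $\xi$ such that $\xi/\nu$ is a
vertical strip. So the diagonal block of $z_\la$ on this summand has the form
$\sum_\xi c_\xi z_\xi$. Multiplying by $f_\xi$, we see that $c_\xi$ is the
diagonal entry of $z_\la$ at $u_{\nu,\eps}$, in the space $\CH$ attached to
$(\mu,\xi)$. This entry is $|\langle u_\la,u_{\nu,\eps}\rangle|^2$ if $\la/\xi$
is a horizontal strip, and zero otherwise. Now~(\ref{recursion}) follows from
Proposition~\ref{local}.
\end{proof}

We can now finish the proof of the theorem. By Lemma~\ref{gram},
$$\ch(\chi_{\bla\bmu})[qA+B,A+B]=\sum_{\bet,\bze}
\langle\chi_{\bla\bmu},\chi_\bet\star\chi_\bze\rangle\,s_\bet[A]\,s_\bze[B].$$
By Lemma~\ref{orth} and Propositions~\ref{expand} and~\ref{schur}, the right
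hand side equals
$$\frac{\delta_\bmu}{\delta_\bla}\prod_\theta
R_{\bla(\theta)\bmu(\theta)}[A_\theta,B_\theta;q_\theta].$$
It remains to solve the equations $X=qA+B$, $Y=A+B$ for $A$ and $B$. \qed

\section{Values and character sheaves}

\subsection{The character table}
\label{table}
We explain how to evaluate the product in Theorem~\ref{main} at a given pair
$(g,v)$. By~\cite[Chapter~IV]{Mac}, $\CA$ is also the ring of symmetric
functions in alphabets $X_f$, numbered by the monic irreducible polynomials
$f\ne t$ in $\Fq[t]$. Put $q_f=q^{\deg f}$. On the class whose $f$-primary
parts have the types $\rho(f)$, the function $\prod_fs_{\eta(f)}[X_f]$ takes
the value $\prod_f\tilde K_{\eta(f)\rho(f)}(q_f)$. Here
$\tilde K_{\eta\rho}(Q)=Q^{n(\rho)}K_{\eta\rho}(Q^{-1})$ is the modified
Kostka--Foulkes polynomial, zero if $|\eta|\ne|\rho|$. If $\theta$ is attached
to a regular character $\hat\theta$ of ${\mathbb F}_{q^d}^\times$, then in our
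normalization
\begin{equation}
\label{fourier}
p_r[X_\theta]=(-1)^{r(d-1)}\sum_{x\in{\mathbb F}_{q^{rd}}^\times}
\hat\theta(\operatorname{Nm}x)\,p_{rd/\deg f_x}[X_{f_x}],
\end{equation}
where $f_x$ is the minimal polynomial of $x$, and $\operatorname{Nm}$ is the
norm to ${\mathbb F}_{q^d}$.

The $f$-primary part of $(g,v)$ amounts to a nilpotent operator $u$ and a vector
$v_f$ in a space $W$ over ${\mathbb F}_{q_f}$. Such pairs are classified by
bipartitions $(\alpha;\beta)$, see~\cite{AH,Tr}. A $g$-stable subspace is the
sum of its primary parts. So by~(\ref{star}), the value of
$\ch^{-1}\prod_fs_{\eta(f)}[X_f]s_{\zeta(f)}[Y_f]$ at $(g,v)$ is the product
over $f$ of the numbers
\begin{equation}
\label{kostka}
\sum_{F\ni v_f,\ uF\subset F}
\tilde K_{\eta,\operatorname{type}(u|_F)}(Q)\,
\tilde K_{\zeta,\operatorname{type}(u|_{W/F})}(Q),
\end{equation}
where $\eta=\eta(f)$, $\zeta=\zeta(f)$ and $Q=q_f$. These sums are known.
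By~\cite[Theorem~1]{FGT} and~\cite[Sections~4 and~5]{AH}, the
sum~(\ref{kostka}) equals
$Q^{-|\zeta|/2}\tilde K_{(\eta;\zeta),(\alpha;\beta)}(Q^{1/2})$, where
$\tilde K_{(\eta;\zeta),(\alpha;\beta)}$ is Shoji's polynomial~\cite{Sh} in the
normalization of~\cite{AH}. Thus Theorem~\ref{main}, together
with~(\ref{fourier}) for $X$ and $Y$ and with~(\ref{kostka}), gives every entry
of the table.

For the Kirillov component $\tau_\emptyset$ of a generic representation the
answer has a closed form. Recall that $v$ is {\em cyclic} for $g$ if it lies in
no proper $g$-stable subspace.

\begin{cor}
\label{kirillov}
Suppose that every $\bla(\theta)$ is a column. Then
$$\ch(\chi_{\bla\emptyset})=\delta_\bla^{-1}\,s_\bla\Big[\frac{X-Y}{q-1}\Big].$$
If $g$ is regular semisimple with the centralizer $T\subset G_n$, then
$\chi_{\bla\emptyset}(g,v)$ equals $\chi_\bla(g)/(\delta_\bla|T|)$ for cyclic
$v$, and is zero for the other $v$.
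\end{cor}

\begin{proof}
The first formula follows from Theorem~\ref{main} and~\ref{examples}.
By~(\ref{fourier}), the substitution takes $p_r[X_f]$ to
$(p_r[X_f]-p_r[Y_f])/(q_f^r-1)$. Let $f_1\cdots f_m$ be the characteristic
polynomial of $g$. Only the monomial $\prod p_1[X_{f_i}]$ of $s_\bla[X]$
contributes to the value, and its coefficient is $\chi_\bla(g)$. The factor
$p_1[X_f]-p_1[Y_f]$ gives $1$ if $v_f\ne0$, and $0$ otherwise. Finally,
$|T|=\prod(q_{f_i}-1)$.
\end{proof}

\subsection{The affine group}
We turn to the inclusion $G_n\subset P_{n+1}\simeq V^*\rtimes G_n$. The
irreducible representations of this semidirect product are
$\tilde\tau_\bmu=\bigoplus_v\tau_{\bmu,v}$, $\|\bmu\|\leq n$, where $x\in V^*$
acts on the $v$-th summand by $\psi(x(v))$. If $\|\bmu\|<n$, the sum is over
$v\ne0$, and $\tau_{\bmu,v}$ is the representation $\tau_\bmu$ of $P_v$. If
$\|\bmu\|=n$, the only summand is $\tau_{\bmu,0}=\pi_\bmu$. By~(\ref{stages}),
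the restriction of $\tilde\tau_\bmu$ to $G_n$ is the sum of the $\pi_\bla$ such
that $(\bla,\bmu)$ is admissible. Let $z_\bla$ be the corresponding projection.
The generalized characters are
$$\omega_{\bmu\bla}(x,g)=\tr(\tilde\tau_\bmu(xg)z_\bla).$$
To write them down, we attach to $\phi_1[X]\phi_2[Y]$ the function
\begin{equation}
\label{circ}
(x,g)\ \mapsto\sum_{F\subset\ker x,\ gF=F}\phi_1(g|_F)\,\phi_2(g|_{V/F}).
\end{equation}

\begin{thm}
\label{affine}
The generalized character $\omega_{\bmu\bla}$ is the function attached
by~(\ref{circ}) to
$$\prod_{\theta\in\Theta}R_{\bla(\theta)\bmu(\theta)}
\Big[\frac{q_\theta X_\theta-Y_\theta}{q_\theta-1},\
\frac{q_\theta(Y_\theta-X_\theta)}{q_\theta-1};\ q_\theta\Big].$$
\end{thm}

\begin{proof}
Let $\Pi_v$ be the projection onto $\tau_{\bmu,v}$. The operator
$z_\bla\Pi_vz_\bla$ on $\pi_\bla$ commutes with $P_v$ and factors through
$\tau_{\bmu,v}$. So it equals $c\pr_{\bmu,v}$, with the same $c$ for all $v$ in
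the orbit. Since $\sum_v\Pi_v=1$, taking traces gives
$c=\delta_\bla/\delta_\bmu$, as in the proof of Lemma~\ref{orth}. Hence
$$\omega_{\bmu\bla}(x,g)=\frac{\delta_\bla}{\delta_\bmu}
\sum_{v\in V}\psi(x(v))\,\chi_{\bla\bmu}(g,v).$$
The sum $\sum_{v\in F}\psi(x(v))$ is $q^{\dim F}$ if $F\subset\ker x$, and zero
otherwise. So the Fourier transform takes $\phi_1\star\phi_2$ to the function
attached to $\phi_1[qX]\phi_2[Y]$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Comparison with mirabolic character sheaves}
By~\cite[5.3, 5.4]{FGT}, $\chi_\bet\star\chi_\bze$ is the Frobenius trace
function of an irreducible mirabolic character sheaf on $\GL(V)\times V$. We
normalize the two bases of $\CM$ as follows:
$$\Phi_{\bet\bze}=q^{-\|\bet\|/2}\,\chi_\bet\star\chi_\bze,\qquad
\hat\chi_{\bla\bmu}=(\delta_\bla/\delta_\bmu)^{1/2}\chi_{\bla\bmu}.$$
For admissible pairs we write $(\la,\mu)\succeq(\la^\circ,\mu^\circ)$ if
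$\la\geq\la^\circ$, and either $|\mu|>|\mu^\circ|$ or $\mu\geq\mu^\circ$. Here
$\geq$ is the dominance order on partitions of the same size. We extend
$\succeq$ to pairs $(\bla,\bmu)$ pointwise.

\begin{thm}
\label{sheaves}
a) The coefficient of $\hat\chi_{\bla\bmu}$ in $\Phi_{\bet\bze}$ is
nonnegative. It vanishes unless $(\bla,\bmu)\succeq\iota(\bet,\bze)$, and it is
positive in the case of equality. Thus $\{\hat\chi_{\bla\bmu}\}$ is the
Gram--Schmidt orthonormalization of $\{\Phi_{\bet\bze}\}$, performed in
decreasing order along any linear refinement of $\succeq$.

b) There is a constant $C_n$, depending only on $n=\|\bet\|+\|\bze\|$, such
that
$$\|\Phi_{\bet\bze}-\hat\chi_{\iota(\bet,\bze)}\|\leq C_n\,q^{-1/2}.$$
\end{thm}

\begin{proof}
a) Nonnegativity follows from Proposition~\ref{expand}. Suppose that
$a^{\la\mu}_{\eta\zeta}\ne0$. Then $z_\la(f_\eta\otimes f_\zeta)\neq0$, so
$s_\la$ occurs in $s_\eta s_\zeta$, whence $\la\geq\eta\cup\zeta$. Also, the
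image of $E$ in~(\ref{defa}) is nonzero. So $k\leq j$, and this image is
spanned by
$$(f_\eta\otimes f_\zeta)(H_j\otimes H_{n-j})\cdot
(H_k\otimes H_{n-k})(\se_k\otimes f_\mu).$$
We insert in the middle the central idempotents $z_\nu$ of the common factor
$H_{j-k}$. It follows that for some $\nu$ the diagram $\eta/\nu$ is a vertical
strip of size $k$, and $s_\mu$ occurs in $s_\nu s_\zeta$. So $k$ is at most the
number of rows of $\eta$, that is, $|\mu|\geq|\eta^-\cup\zeta|$. In the case of
equality we have $\nu=\eta^-$, and $\mu\geq\eta^-\cup\zeta$. This proves the
triangularity. The diagonal entries are nonzero since both families are bases.

b) We fix the numbers $|\bla(\theta)|=|\bet(\theta)|+|\bze(\theta)|$. This
singles out a diagonal block $U$ of the transition matrix, whose size is
bounded in terms of $n$. By Lemma~\ref{gram},
$$\langle\chi_\bet\star\chi_\bze,\chi_{\bet'}\star\chi_{\bze'}\rangle=
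\sum_{0\leq i\leq\min(\|\bet\|,\|\bet'\|)}c_iq^i.$$
The $c_i$ are sums of products of Littlewood--Richardson numbers, bounded in
terms of $n$. If $i=\|\bet\|=\|\bet'\|$, then $c_i$ is $1$ for
$(\bet,\bze)=(\bet',\bze')$, and $0$ otherwise. Hence the Gram matrix $UU^t$ of
the functions $\Phi_{\bet\bze}$ is $1+O_n(q^{-1/2})$. By a), $U$ is its
Cholesky factor, and this factor depends smoothly on a positive definite
matrix. So $U=1+O_n(q^{-1/2})$ for $q$ large in terms of $n$. The remaining $q$
give only finitely many blocks.
\end{proof}

\begin{cor}
\label{bound}
There is a constant $C'_n$, depending only on $n$, such that for any admissible
pair with $\bmu\ne\bla$, and any $v$ cyclic for $g$,
$$|\chi_{\bla\bmu}(g,v)|\leq C'_n
\Big(\frac{\dim\tau_\bmu}{\dim\pi_\bla}\Big)^{1/2}.$$
\end{cor}

\begin{proof}
By the proof of Theorem~\ref{sheaves}, the entries of $U^{-1}$ are bounded in
terms of $n$. So $\hat\chi_{\bla\bmu}$ is a combination of boundedly many
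$\Phi_{\bet\bze}$ with bounded coefficients. At a cyclic pair only $F=V$ occurs
in~(\ref{star}). Thus $\Phi_{\bet\bze}(g,v)$ is $q^{-n/2}\chi_\bet(g)$ if
$\bze=\emptyset$, and zero otherwise.

Next, $\chi_\bet(g)=O_n(1)$. Indeed, in~(\ref{fourier}) only the eigenvalues
$x$ of $g$ contribute, and there are at most $n$ of them. Each primary part of
$g$ is a single block, on which a product of power sums takes the value $0$ or
$1$. Hence $\hat\chi_{\bla\bmu}(g,v)=O_n(q^{-n/2})$. It remains to recall that
$\delta_\bmu/\delta_\bla=(q^n-1)\dim\tau_\bmu/\dim\pi_\bla$.
\end{proof}

\end{document}
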